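\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{maintheorem}{Theorem}
\newtheorem{mainprop}[maintheorem]{Proposition}
\swapnumbers
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}

\title[Shifted primes under perturbations]{Multiplicative irreducibility of the shifted primes under perturbations of relative density zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c$ be a non-zero integer. Elsholtz proved that no finite modification of the set of shifted primes $p+c$ is a non-trivial product set $AB$. We show that this remains true when $o(\pi(x))$ elements up to $x$ are added or deleted, which is best possible. This is the analogue for primes of conjectures of Erd\H{o}s and of Hajdu and S\'ark\"ozy on perfect powers. The same conclusion holds for shifted sums of two squares and for general sifted sets. Quantitatively, a product set without very small factors which contains a positive proportion of the shifted primes up to $x$ has more than $x/(\log x)^{0.35}$ elements up to $2x$. The proofs rest on an upper bound sieve for product sets counted without multiplicity. We also show by example that such a product set can have arbitrarily small density.
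\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{}
Erd\H{o}s conjectured that the squares cannot be turned into a non-trivial sumset by changing $o(x^{1/2})$ elements up to $x$. S\'ark\"ozy and Szemer\'edi \cite{SS} proved this with a slightly smaller number of changes. Hajdu and S\'ark\"ozy \cite{HS} proposed a multiplicative counterpart: changing $o(x^{1/k})$ elements up to $x$ of the set $\{n^k+1\}$ never produces a non-trivial product set. Yip \cite{Yip} confirmed their conjecture for $k\geq 3$. The case $k=2$ is settled in the recent preprint \cite{AMI}, which also takes up shifted monomials and polynomial value sets.

We solve the corresponding problem for shifted primes. We have not seen it formulated in print, and the strongest earlier result known to us is a theorem of Elsholtz \cite{Els} which allows finitely many changes. Our method also applies to shifted values of binary quadratic forms, and more generally to sets whose size is correctly predicted by an upper bound sieve.

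The difficulty lies in multiplicities. Classical sieve methods show that few \emph{pairs} $(a,b)$ in a dense Cartesian product have $ab-c$ prime. This does not prevent most \emph{elements} of $AB$ from being shifted primes, because the other pairs might fall into a small set of integers with many divisors. Indeed, a set of $o(\pi(x))$ integers up to $x$ can have more than $x$ factorizations in total. We therefore sieve the indicator function of $AB$ itself. Once suitable small prime factors are frozen, a product set becomes a union of few combinatorial rectangles. Approximate inclusion--exclusion, in the sense of Linial and Nisan \cite{LN}, then transfers a bilinear estimate from the rectangles to their union.

\subsection{}
For $E\subseteq\NN=\{1,2,\dots\}$ we write $E(x)=|E\cap[1,x]|$. A set $R\subseteq\NN$ is \emph{reducible} if
\[
R=AB=\{ab\mid a\in A,\ b\in B\}
\]
for some $A,B\subseteq\NN$ with at least two elements each, and \emph{irreducible} otherwise. We call $R$ a \emph{small perturbation} of $S$ if the symmetric difference satisfies $(R\triangle S)(x)=o(S(x))$. Throughout, $c$ is a fixed non-zero integer, and $\PP_c$ is the set of positive integers of the form $p+c$ with $p$ prime.

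\begin{quote}
\textbf{Finite modifications \cite{Els}.} Every set which differs from $\PP_c$ in finitely many elements is irreducible.
\end{quote}

Our main result replaces the finite exceptional set by any set of relative density zero.

\begin{maintheorem}[Shifted primes]\label{thm:primes}
Let $R$ be a reducible set with $(R\setminus\PP_c)(x)=o(\pi(x))$. Then $R(x)=o(\pi(x))$. In particular, every small perturbation of $\PP_c$, or of a subset of $\PP_c$ of positive upper relative density, is irreducible.
\end{maintheorem}

Elsholtz also treats finite modifications of shifts of certain multiplicative semigroups generated by primes. In that direction we obtain the following, which covers the set $\{u^2+v^2+1\}$.

\begin{maintheorem}[Quadratic forms]\label{thm:forms}
Let $V$ be the set of positive integers represented by a positive definite integral binary quadratic form. Then every small perturbation of $(V+c)\cap\NN$ is irreducible.
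\end{maintheorem}

If very small factors are excluded, then a product set which contains many shifted primes must exceed them in size by a power of $\log x$.

\begin{maintheorem}[Expansion]\label{thm:expansion}
Fix $\theta>\frac12\log 2=0.3465\ldots$. Let $A,B$ be sets of integers which are all at least $\exp((\log\log x)^3)$, and suppose that
\[
(AB)(2x)\leq \frac{x}{(\log x)^{\theta}}.
\]
Then $(AB\cap\PP_c)(x)=o(\pi(x))$ as $x\to\infty$, uniformly in $A$ and $B$.
\end{maintheorem}

For products of intervals, much more precise information on shifted primes is available from the work of Koukoulopoulos \cite{Kou}. In Theorem \ref{thm:expansion} no structure is assumed of $A$ and $B$.

\subsection{Sifted sets}
The three theorems follow from statements about a general sieve. Let $\cP$ be a set of primes such that, for some $0<\kappa\leq 1$,
\begin{equation}\label{eq:dimension}
\sum_{p\leq t,\ p\in\cP}\frac{\log p}{p}=\kappa\log t+O(1).
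\end{equation}
For $w\geq 2$ put
\[
\cS_w(x)=\{1\leq n\leq x\mid p\nmid n-c\text{ for all $p\in\cP$ with }w<p\leq x^{1/w}\}.
\]
We say that $R\subseteq\NN$ is \emph{sifted} (with respect to $\cP$ and $c$) if for every $\varepsilon>0$ there is $w$ such that, for all large $x$, at most $\varepsilon x/(\log x)^\kappa$ elements of $R\cap[1,x]$ lie outside $\cS_w(x)$. This property is unaffected by $o(x/(\log x)^\kappa)$ changes up to $x$. It implies $R(x)\ll x/(\log x)^\kappa$, by Lemma \ref{lem:sieve} below.

\begin{maintheorem}[Sifted sets]\label{thm:sifted}
If $R$ is sifted and reducible, then $R(x)=o(x/(\log x)^\kappa)$.
\end{maintheorem}

The central estimate is the next one. We write $P^+(n)$ for the largest prime factor of $n$, with $P^+(1)=1$.

\begin{maintheorem}[Sieving a product set]\label{thm:finite}
Fix $w\geq 2$ and $0<\lambda<\kappa(1-\frac12\log 2)$. Let $y\geq 2$ and $1\leq K\leq(\log x)^\lambda$, and let $A,B\subseteq\NN$ satisfy
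\[
(AB)(2x)\leq\frac{Kx}{(\log x)^\kappa}.
\]
Then the number of $n\in\cS_w(x)$ of the form $n=ab$ with $a\in A$, $b\in B$, $P^+(a)>y$ and $P^+(b)>y$ is
\[
\ll\big(K^{1/2}y^{-1/3}+o(1)\big)\frac{x}{(\log x)^\kappa}
\]
as $x\to\infty$. The implied constant and the term $o(1)$ depend only on $c,\cP,w,\lambda$.
\end{maintheorem}

\subsection{Examples and a question}
Theorems \ref{thm:primes} and \ref{thm:forms} fail if any fixed positive proportion of changes is allowed. As in \cite{Yip}, it suffices to observe that the reducible set $\{1,b\}\cdot S$ differs from $S$ in at most $S(x/b)$ elements up to $x$, and to take $b$ large. The condition $c\neq 0$ is needed in Theorem \ref{thm:forms}, since the sums of two squares satisfy $V=VV$.

We do not determine the best exponent in Theorem \ref{thm:expansion}, and we ask whether every $\theta>0$ is admissible. The bound $x/(\log x)^\theta$ cannot be replaced by a small multiple of $x$:

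\begin{mainprop}\label{prop:example}
For every $\varepsilon>0$ and all large $x$ there are sets $A,B$ of integers, all at least $\exp(\sqrt{\log x})$, such that
\[
(AB)(2x)\leq\varepsilon x\qquad\text{and}\qquad(AB\cap\PP_c)(x)\geq(1-\varepsilon)\pi(x).
\]
\end{mainprop}

\subsection{Structure of the paper}
Section \ref{sec:typical} recalls two standard estimates and describes the divisors of a typical sifted integer. Section \ref{sec:rectangles} bounds the sum of a sieve weight over a union of rectangles. The theorems are proved in Section \ref{sec:proofs}, and Proposition \ref{prop:example} in Section \ref{sec:example}.

\section{The divisors of a typical sifted integer}\label{sec:typical}

The goal of this section is Proposition \ref{prop:typical}, which will control the number of rectangles. From now on $x$ is large and $L=\log x$. Implied constants may depend on $c,\cP,w$ and on the fixed exponents. As usual, $\tau$, $\omega$ and $\varphi$ denote the number of divisors, the number of distinct prime factors and Euler's function. An integer $n$ is $t$-smooth if $P^+(n)\leq t$, and $n_t$ denotes the largest $t$-smooth divisor of $n$. By \eqref{eq:dimension} and partial summation,
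\begin{equation}\label{eq:mertens}
\prod_{s<p\leq t,\ p\in\cP}\Big(1-\frac1p\Big)\asymp\Big(\frac{\log s}{\log t}\Big)^\kappa\qquad(2\leq s\leq t).
\end{equation}

\begin{lem}[{Upper bound sieve, \cite[Theorem 2.2]{HR}}]\label{lem:sieve}
Let $U\geq2$, and for each prime $p\leq U$ let $\Omega_p$ be a set of at most two residue classes modulo $p$. The number of positive integers $u\leq U$ which avoid every $\Omega_p$ is
\[
\ll U\prod_{p\leq U}\Big(1-\frac{|\Omega_p|}{p}\Big),
\]
with an absolute implied constant.
\end{lem}

\begin{lem}[{\cite[Theorem 07]{HT}}]\label{lem:smooth}
There is an absolute constant $c_0>0$ such that, for $2\leq t\leq v\leq x$, the number of $n\leq x$ with $n_t\geq v$ is $\ll x\exp(-c_0\log v/\log t)$.
\end{lem}

We fix the parameters
\[
\eta=\frac{\kappa}{40},\qquad t_0=\exp(L^\eta),\qquad Y=\exp\Big(\frac{L}{(\log L)^2}\Big).
\]

\begin{prop}\label{prop:typical}
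Fix $\alpha>\log 2$. All but $o(x/L^\kappa)$ elements $n$ of $\cS_w(x)$ satisfy
\begin{itemize}
\item[(i)] $P^+(n)>Y$;
\item[(ii)] $n_{t_0}\leq x^{1/4}$;
\item[(iii)] $\tau(n_t)\leq(\log t)^\alpha$ for all $t\geq t_0$.
\end{itemize}
\end{prop}

Statements such as (iii) go back to Erd\H{o}s \cite{Erd}; see \cite{Ford} for sharp inequalities of this type. We include a short proof of the form that we use.

\begin{proof}
If (i) fails, then $n\leq x^{1/2}$ or $n_Y\geq x^{1/2}$. Hence Lemma \ref{lem:smooth} shows that (i) or (ii) fails for only $O(x/L^2)$ integers $n\leq x$.

For (iii), choose $\gamma>1$ with $\gamma^2\log2<\alpha$. We claim that for fixed $s>0$ and $t=\exp(L^s)$ one has
\begin{equation}\label{eq:omega}
\omega(n_t)\leq\gamma s\log L
\end{equation}
for all but $o(x/L^\kappa)$ elements of $\cS_w(x)$. Fix $j\geq1$, and let $\omega^*(n)$ count the prime factors of $n$ up to $\min(t,x^{1/(2j)})$, so that $\omega(n_t)\leq\omega^*(n)+2j$. If $d\leq x^{1/2}$, then Lemma \ref{lem:sieve} and \eqref{eq:mertens} show that $\cS_w(x)$ contains at most $Cx/(\varphi(d)L^\kappa)$ multiples of $d$, where $C$ is independent of $d$ and $j$. Summing over products $d$ of $j$ distinct primes gives
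\[
\sum_{n\in\cS_w(x)}\binom{\omega^*(n)}{j}\leq\frac{Cx}{L^\kappa}\cdot\frac{(s\log L+O(1))^j}{j!}.
\]
An integer violating \eqref{eq:omega} contributes at least $(\gamma s\log L-3j)^j/j!$ to the left side. There are therefore at most $(C\gamma^{-j}+o(1))x/L^\kappa$ such integers. As $j$ is arbitrary, the claim follows.

Apply the claim to $s=\eta,\eta\gamma,\eta\gamma^2,\dots$, stopping at the first value which is at least $1$. Since $\omega(n_t)$ is non-decreasing in $t$ and constant for $t\geq x$, we obtain
\[
\omega(n_t)\leq\gamma^2\log\log t\qquad\text{for all }t\geq t_0,
\]
with $o(x/L^\kappa)$ exceptions $n$. Moreover, the largest squarefull divisor $n^\sharp$ of $n$ is at most $L^4$ for all but $O(x/L^2)$ integers $n\leq x$. For the remaining $n$ and all $t\geq t_0$ the divisor bound gives
\[
\tau(n_t)\leq2^{\omega(n_t)}\tau(n^\sharp)\leq(\log t)^{\gamma^2\log2}L^{o(1)}\leq(\log t)^\alpha,
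\]
because $\log t\geq L^\eta$.
\end{proof}

\section{Sieve weights on unions of rectangles}\label{sec:rectangles}

\subsection{Formulation of the estimate}
By a \emph{rectangle} we mean a Cartesian product $I\times J$ of arbitrary sets. Let $\cQ(Q)$ be the set of primes in $(Q,2Q]$. This section is devoted to the following bound.

\begin{prop}\label{prop:union}
Fix $\alpha>0$ and $\beta$ with $\alpha/2<\beta<1$. Let $m\in\NN$ and $Q$ satisfy $2Q>t_0$ and $U:=x/(mQ)>Y$. Let
\[
G\subseteq(\NN\cap[1,U])\times\cQ(Q)
\]
be a union of at most $(\log2Q)^\alpha$ rectangles. Then
\[
\#\{(u,q)\in G\mid mqu\in\cS_w(x)\}\ll\frac{(\log L)^2}{L^{\kappa(1-\beta)}}\,|G|+\frac{x}{mL^{10}}.
\]
\end{prop}

We keep these hypotheses for the rest of the section, and put
\[
z=\exp\big((\log2Q)^\beta\big),\qquad D=Y^{1/10}.
\]
For large $x$ we have $\max(w,|c|)<z\leq\min(2Q,D)$ and $D\leq x^{1/w}$. Since $\log z\geq L^{\eta\beta}$, we also have $L=z^{o(1)}$ uniformly.

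\subsection{A single rectangle}
We use Selberg's weights for the primes of $\cP$ in $(z,D]$, see \cite[Chapter 3]{HR}. These are real numbers $\ell_d$, supported on the squarefree $d\leq D$ composed of such primes, with $\ell_1=1$, $|\ell_d|\leq1$ and
\[
\delta:=\sum_{d,e}\frac{\ell_d\ell_e}{[d,e]}=\Big(\sum_d\frac1{\varphi(d)}\Big)^{-1},
\]
the last sum being over the same $d$. Multiplying that sum by $\prod(1-1/p)^{-1}$, taken over the other primes $p\leq D$, gives at least the sum of $1/\varphi(d)$ over all squarefree $d\leq D$, which is at least $\log D$. Hence Mertens' theorem and \eqref{eq:mertens} give
\begin{equation}\label{eq:delta}
\delta\ll\Big(\frac{\log z}{\log D}\Big)^\kappa\ll\frac{(\log L)^2}{L^{\kappa(1-\beta)}}.
\end{equation}
The function
\[
\nu(n)=\Big(\sum_{d\mid n-c}\ell_d\Big)^2
\]
is non-negative and equals $1$ on $\cS_w(x)$.

\begin{lem}\label{lem:rectangle}
For all $I\subseteq\NN\cap[1,U]$ and $J\subseteq\cQ(Q)$ we have
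\[
\sum_{u\in I}\sum_{q\in J}\big(\nu(mqu)-\delta\big)\ll UQL^8z^{-1/2}.
\]
\end{lem}

\begin{proof}
Expanding the square, we can write
\[
\nu(n)-\delta=\sum_d g_d\,\xi_d(n),\qquad\xi_d(n)=\mathbf 1_{d\mid n-c}-\frac1d.
\]
Here $d\leq D^2$ is squarefree with all prime factors in $(z,D]$, and $|g_d|\leq3^{\omega(d)}$. Such $d$ are coprime to $c$, so a congruence $mqu\equiv c\pmod d$ has at most one solution $u$ modulo $d$. For $q,q'\in J$ it follows that
\[
\sum_{u\leq U}\xi_d(mqu)\,\xi_e(mq'u)=U\sigma(d,e)+O(1),
\]
where $\sigma(d,e)$ is the mean of the summand over a period.

If $(d,e)=(de,mqq')=1$, then $\sigma(d,e)=0$ by the Chinese remainder theorem. In general, the conditions $d\mid mqu-c$ and $e\mid mq'u-c$ define at most one class modulo $[d,e]$, and they are compatible only if $(d,e)$ divides $q-q'$. Thus
\[
|\sigma(d,e)|\leq\frac{2\gcd(d,e,q-q')}{de}.
\]
Consequently $\sum_{d,e}|g_dg_e\sigma(d,e)|$ is at most twice the Euler product
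\begin{equation}\label{eq:euler}
\prod_{z<p\leq D}\Big(1+\frac6p+\frac{9\gcd(p,q-q')}{p^2}\Big).
\end{equation}
For $q=q'$ this is $O(L^{15})$.

Let $q\neq q'$. The integer $mqq'(q-q')$ has $O(L)$ prime factors, so \eqref{eq:euler} is $O(L^6)$. If $\sigma(d,e)\neq0$, then some prime $p>z$ divides $(d,e)$ or $(de,mqq')$. Imposing the first condition replaces the Euler factor at $p$ by $9\gcd(p,q-q')/p^2$. Imposing the second replaces it by at most $15/p$. Summing over the possible $p$, we find
\[
\sum_{d,e}|g_dg_e\sigma(d,e)|\ll L^6\Big(\sum_{p>z}\frac1{p^2}+\sum_{\substack{p>z\\ p\mid mqq'(q-q')}}\frac1p\Big)\ll\frac{L^7}{z}.
\]

For each pair $q,q'$ the terms $O(1)$ contribute $\ll(\sum_d|g_d|)^2\ll D^4L^4\ll U/z$, as $U>D^{10}$. Since $|J|\ll Q$ and $z\leq2Q$, we arrive at
\[
\sum_{u\leq U}\Big|\sum_{q\in J}\big(\nu(mqu)-\delta\big)\Big|^2\ll UQL^{15}+\frac{UQ^2L^7}{z}\ll\frac{UQ^2L^{15}}{z}.
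\]
The Cauchy--Schwarz inequality in $u$ completes the proof.
\end{proof}

\subsection{Passing to a union}
The use of Chebyshev polynomials in the next lemma is due to Linial and Nisan \cite{LN}.

\begin{lem}\label{lem:chebyshev}
Let $G=X_1\cup\dots\cup X_s$ be a finite set, let $f\colon G\to[0,\infty)$, and let $\delta,E\geq0$. Suppose that $|\sum_{g\in X}(f(g)-\delta)|\leq E$ whenever $X$ is an intersection of one or more of the $X_i$. Then, with $k=\lceil\sqrt s\,\rceil$,
\[
\sum_{g\in G}f(g)\leq2\delta|G|+4(2s)^kE.
\]
\end{lem}

\begin{proof}
We may assume $s\geq2$. Let $T_k$ be the Chebyshev polynomial of degree $k$. It is bounded by $1$ in absolute value on $[-1,1]$, and $T_k(1+v)\geq1+k^2v$ for $v\geq0$. In particular $T_k(\frac{s+1}{s-1})\geq3$. Therefore
\[
h(r)=\frac32\left(1-\frac{T_k\big(\frac{s+1-2r}{s-1}\big)}{T_k\big(\frac{s+1}{s-1}\big)}\right)
\]
satisfies $h(0)=0$ and $1\leq h(r)\leq2$ for $1\leq r\leq s$. Newton's formula gives $h(r)=\sum_{j=1}^kh_j\binom rj$, where $h_j$ is the $j$th forward difference of $h$ at $0$. As $k\leq s$, we have $|h_j|\leq2^{j+1}$.

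Let $r(g)$ be the number of indices $i$ with $g\in X_i$. Then $\binom{r(g)}j$ is the sum of the indicator functions of the $\binom sj$ intersections of $j$ of the sets. Hence
\begin{align*}
\sum_{g\in G}f(g)&\leq\delta\sum_{g\in G}h(r(g))+\sum_{g\in G}h(r(g))\big(f(g)-\delta\big)\\
&\leq2\delta|G|+E\sum_{j=1}^k2^{j+1}\binom sj\leq2\delta|G|+4(2s)^kE.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:union}]
An intersection of rectangles is a rectangle. By Lemma \ref{lem:rectangle}, we can thus apply Lemma \ref{lem:chebyshev} to $f(u,q)=\nu(mqu)$ with $E\ll UQL^8z^{-1/2}$ and $s\leq(\log2Q)^\alpha$. Since $\alpha/2<\beta$,
\[
(2s)^k\leq\exp\big(O((\log2Q)^{\alpha/2}\log\log2Q)\big)=z^{o(1)}.
\]
As $UQ=x/m$ and $L=z^{o(1)}$, we get $(2s)^kE\ll x/(mL^{10})$. The proposition now follows from \eqref{eq:delta}.
\end{proof}

\section{Proofs of Theorems \ref{thm:primes}, \ref{thm:forms}, \ref{thm:expansion}, \ref{thm:sifted}, \ref{thm:finite}}\label{sec:proofs}

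\subsection{Cutting a product set into rectangles}
We work under the hypotheses of Theorem \ref{thm:finite}. By the assumption on $\lambda$ we can fix $\alpha>\log2$ and $\beta$ with
\begin{equation}\label{eq:exponents}
\alpha/2<\beta<1-\lambda/\kappa.
\end{equation}
Consider pairs $(Q,m)$ in which $Q\geq\max(2,y/2)$ is a power of two, $m$ is a $2Q$-smooth positive integer, and $x/(mQ)>Y$. We call such a pair
\begin{itemize}
\item \emph{low} if $2Q\leq t_0$ and $m\leq x^{1/4}$;
\item \emph{high} if $2Q>t_0$ and $\tau(m)\leq(\log2Q)^\alpha$.
\end{itemize}
For a low or high pair, let $G_{Q,m}$ be the set of all $(u,q)$ such that
\begin{itemize}
\item[(a)] $q\in\cQ(Q)$ and $u$ is an integer with $Y<u\leq x/(mQ)$;
\item[(b)] $u$ is prime or has no prime factor up to $2Q$;
\item[(c)] $a_0u\in A$ and $b_0q\in B$ for some factorization $m=a_0b_0$.
\end{itemize}
Each factorization of $m$ defines a rectangle, so $G_{Q,m}$ is a union of at most $\tau(m)$ rectangles. For $(u,q)\in G_{Q,m}$ we have $mqu\in AB\cap[1,2x]$. Put
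\[
N_{Q,m}=\#\{(u,q)\in G_{Q,m}\mid mqu\in\cS_w(x)\}.
\]

\begin{lem}\label{lem:cover}
Let $n\leq x$ satisfy \textup{(i)--(iii)} of Proposition \ref{prop:typical}. Suppose that $n=ab$ with $a\in A$, $b\in B$ and $y<P^+(b)\leq P^+(a)$. Then $n=mqu$ for some low or high pair $(Q,m)$ and some $(u,q)\in G_{Q,m}$.
\end{lem}

\begin{proof}
Put $q=P^+(b)$, and let $Q$ be the power of two with $Q<q\leq2Q$. If $P^+(a)>2Q$, let $u=a/a_{2Q}$. Otherwise let $u=P^+(a)$. In both cases (b) holds, and $u\geq P^+(n)>Y$ by (i). Put $a_0=a/u$, $b_0=b/q$ and $m=a_0b_0$. Then $u\leq x/(mQ)$ and $m$ divides $n_{2Q}$. So $(Q,m)$ is low by (ii) if $2Q\leq t_0$, and high by (iii) otherwise.
\end{proof}

\begin{lem}\label{lem:high}
The sum of $N_{Q,m}$ over all high pairs is $o(x/L^\kappa)$.
\end{lem}

\begin{proof}
Let us count the ways in which a given $n$ arises as $mqu$ with $(u,q)\in G_{Q,m}$. There are at most $\omega(n)$ choices for $q$, and $q$ determines $Q$. By (b), $u$ is then a prime factor of $n$ or equals $n/n_{2Q}$. So there are at most $2\omega(n)^2$ ways.

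If $\omega(n)>10\log L$, then $\omega(n)^2\ll(3/e)^{\omega(n)}\leq3^{\omega(n)}L^{-10}$. Since $\sum_{n\leq2x}3^{\omega(n)}\ll xL^2$, we obtain
\[
\sum_{(Q,m)\text{ high}}|G_{Q,m}|\ll(\log L)^2\,(AB)(2x)+\frac{x}{L^8}\ll\frac{K(\log L)^2x}{L^\kappa}.
\]
There are $O(L)$ values of $Q$, and $\sum_{m\leq x}1/m\ll L$. Proposition \ref{prop:union} therefore gives
\[
\sum_{(Q,m)\text{ high}}N_{Q,m}\ll(\log L)^4L^{\lambda-\kappa(1-\beta)}\frac{x}{L^\kappa}+\frac{x}{L^8},
\]
which is $o(x/L^\kappa)$ by \eqref{eq:exponents}.
\end{proof}

For low pairs there are so few rectangles that we can afford to treat them one at a time.

\begin{lem}\label{lem:low}
The sum of $N_{Q,m}$ over all low pairs is
\[
\ll\big(K^{1/2}y^{-1/3}+L^{-\kappa/60}\big)\frac{x}{L^\kappa}.
\]
\end{lem}

\begin{proof}
Let $(Q,m)$ be low, so that $U=x/(mQ)\geq x^{1/2}$. Let $f(n)$ be $1$ if $n-c$ has no prime factor $p\in\cP$ with $\max(2Q,w,|c|)<p\leq x^{1/w}$, and $0$ otherwise. Then $f=1$ on $\cS_w(x)$. For distinct $q,q'\in\cQ(Q)$, none of these primes divides $cmqq'(q-q')$. With $\rho=(\log(2Q)/L)^\kappa$, Lemma \ref{lem:sieve} and \eqref{eq:mertens} thus yield
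\[
\sum_{u\leq U}f(mqu)\ll U\rho,\qquad\sum_{u\leq U}f(mqu)f(mq'u)\ll U\rho^2.
\]
For a rectangle $I\times J\subseteq G_{Q,m}$, the Cauchy--Schwarz inequality gives
\begin{align*}
\sum_{u\in I}\sum_{q\in J}f(mqu)&\ll|I|^{1/2}\big(|J|U\rho+|J|^2U\rho^2\big)^{1/2}\\
&\leq|G_{Q,m}|^{1/2}\Big(\frac{x\rho}{m}\Big(\frac1Q+\rho\Big)\Big)^{1/2}.
\end{align*}
Up to a constant factor, $N_{Q,m}$ is at most $\tau(m)$ times the last expression.

Now fix $Q$. Since $u>Y>2Q$, condition (b) forces $u$ to have no prime factor up to $2Q$. Hence $n=mqu$ implies $mq=n_{2Q}$. A given $n$ therefore arises at most $\omega(n_{2Q})$ times, and each time $\tau(m)\geq\omega(m)+1\geq\omega(n_{2Q})$. It follows that
\[
\sum_m\frac{|G_{Q,m}|}{\tau(m)}\leq(AB)(2x)\leq\frac{Kx}{L^\kappa}.
\]
On the other hand, the sum of $\tau(m)^3/m$ over all $2Q$-smooth $m$ is $\ll(\log2Q)^8$. A second application of Cauchy--Schwarz gives
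\begin{align*}
\sum_mN_{Q,m}&\ll\Big(\frac{Kx}{L^\kappa}\Big)^{1/2}\Big((\log2Q)^8x\rho\Big(\frac1Q+\rho\Big)\Big)^{1/2}\\
&\ll K^{1/2}(\log2Q)^5\big(Q^{-1/2}+L^{-\kappa/2}\big)\frac{x}{L^\kappa}.
\end{align*}
Summing over the powers of two with $y/2\leq Q\leq t_0$, we get
\[
\sum_{(Q,m)\text{ low}}N_{Q,m}\ll K^{1/2}\big(y^{-1/3}+L^{6\eta-\kappa/2}\big)\frac{x}{L^\kappa}.
\]
Finally $\lambda<2\kappa/3$, so $K^{1/2}\leq L^{\kappa/3}$, and $\kappa/3+6\eta-\kappa/2=-\kappa/60$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By symmetry in $A$ and $B$, it suffices to count the $n$ which have a representation with $y<P^+(b)\leq P^+(a)$. By Proposition \ref{prop:typical} and Lemma \ref{lem:cover}, their number is at most $o(x/L^\kappa)$ plus the sum of $N_{Q,m}$ over all low and high pairs. Now apply Lemmas \ref{lem:high} and \ref{lem:low}.
\end{proof}

\subsection{Irreducibility}
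Theorem \ref{thm:finite} says nothing about products in which one factor is very smooth. These are handled by the next lemma, which is the only place where we use that both factors have two elements. Its counterpart for shifted powers appears in \cite[Section 3]{Yip}.

\begin{lem}\label{lem:factors}
If $R=AB$ is sifted and $|B|\geq2$, then $A(x)=o(x/L^\kappa)$.
\end{lem}

\begin{proof}
Fix $b<b'$ in $B$. Let $\varepsilon>0$, and take $w$ as in the definition of a sifted set. For large $x$, all but $2\varepsilon b'x/L^\kappa$ elements $a\leq x$ of $A$ have both $ab$ and $ab'$ in $\cS_w(b'x)$. Such an $a$ avoids two residue classes modulo every $p\in\cP$ with $w<p\leq x^{1/w}$ and $p\nmid cbb'(b'-b)$. By Lemma \ref{lem:sieve} there are $O_{w,b,b'}(x/L^{2\kappa})$ of them. Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sifted}]
Write $R=AB$ with $|A|,|B|\geq2$. Fix a constant $K\geq1$ such that $R(2x)\leq Kx/L^\kappa$ for large $x$. Let $\varepsilon>0$, and choose $w$ such that at most $\varepsilon x/L^\kappa$ elements of $R\cap[1,x]$ lie outside $\cS_w(x)$ for large $x$. Apply Theorem \ref{thm:finite} with $\lambda=\kappa/2$. If $y$ is a sufficiently large constant and $x$ is large, then at most $\varepsilon x/L^\kappa$ elements of $\cS_w(x)$ are products $ab$ with $a\in A$, $b\in B$ and $P^+(a),P^+(b)>y$.

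Every other element of $R\cap\cS_w(x)$ is a product in which one factor is $y$-smooth. The number of these is at most
\[
\sum_{P^+(d)\leq y}\big(A(x/d)+B(x/d)\big).
\]
As $y$ is fixed, the series $\sum_{P^+(d)\leq y}d^{-1/2}$ converges. Thus the terms with $d\leq x^{1/2}$ contribute $o(x/L^\kappa)$, by Lemma \ref{lem:factors} applied to both factors. The other terms contribute at most
\[
\sum_{P^+(d)\leq y,\ d>x^{1/2}}\frac{2x}{d}\ll_yx^{3/4}.
\]
Hence $R(x)\leq(2\varepsilon+o(1))x/L^\kappa$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
Let $\cP$ be the set of all primes, so that $\kappa=1$. All but $x^{1/2}$ elements of $\PP_c\cap[1,x]$ lie in $\cS_2(x)$. Hence $R$ is sifted, and Theorem \ref{thm:sifted} gives $R(x)=o(\pi(x))$. The second assertion is immediate from the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
Let $F$ be the form and $\Delta<0$ its discriminant. The set $\cP$ of odd primes with $(\frac\Delta p)=-1$ satisfies \eqref{eq:dimension} with $\kappa=1/2$. A theorem of Bernays \cite{Ber}, applied to the primitive part of $F$, gives $V(x)\asymp x/L^{1/2}$.

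If $p\in\cP$ divides $F(u,v)$, then it divides $u$ and $v$, so that $F(u,v)/p^2$ is again a value of $F$. The number of elements of $V\cap[1,2x]$ divisible by some $p\in\cP$ with $p>w$ is therefore at most
\[
\sum_{w<p\leq x^{1/4}}V(2x/p^2)+\sum_{p>x^{1/4}}\frac{2x}{p^2}\ll_F\frac{x}{wL^{1/2}}+x^{3/4},
\]
with an implied constant independent of $w$. So every small perturbation $R$ of $(V+c)\cap\NN$ is sifted. It also satisfies $R(x)\gg x/L^{1/2}$, and is thus irreducible by Theorem \ref{thm:sifted}.
\end{proof}

\subsection{Expansion}
Here we let $K$ and $y$ grow with $x$.

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
We may assume $\theta<1$. Apply Theorem \ref{thm:finite} to the set of all primes, with $w=2$, $\lambda=1-\theta$, $K=L^\lambda$ and $y=L^2$. Then $K^{1/2}y^{-1/3}\leq L^{-1/3}$. Hence only $o(\pi(x))$ elements of $\PP_c\cap[1,x]$ are products $ab$ with $a\in A$, $b\in B$ and $P^+(a),P^+(b)>y$. Any other $n\in AB\cap\PP_c\cap[1,x]$ has $n_y\geq\exp((\log L)^3)$. By Lemma \ref{lem:smooth}, the number of these is $\ll x\exp(-\frac12c_0(\log L)^2)=o(\pi(x))$.
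\end{proof}

\section{Product sets of small density}\label{sec:example}

It remains to construct the sets in Proposition \ref{prop:example}. The idea is to let the size of a factor determine its residue class, so that the products near $x$ avoid the class $c$ modulo many small primes.

\begin{proof}[Proof of Proposition \ref{prop:example}]
We may assume $\varepsilon<1$. Put $M=10/\varepsilon$, and fix $W\in\NN$ with $\varphi(W)/W<\varepsilon/5$. Let $r_j$, indexed by $j$ modulo $\varphi(W)$, run through the classes $r$ modulo $W$ with $(r-c,W)=1$. For each integer $j$ with $\exp(\sqrt L)\leq M^j\leq x^{1/6}$ put
\begin{align*}
A_j&=\{a\in\NN\mid 2x/M^{j+1}<a\leq x/M^j,\ a\equiv r_j\bmod W\},\\
B_j&=\{q\text{ prime}\mid M^j<q\leq2M^j,\ q\equiv1\bmod W\},
\end{align*}
and let $A$ and $B$ be the unions of these sets. For large $x$, all their elements are at least $\exp(\sqrt L)$.

Let $a\in A_j$ and $q\in B_i$. If $i>j$ then $aq>2x$. If $i<j$ then $aq\leq2x/M$. If $i=j$ then $(aq-c,W)=1$. Therefore
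\[
(AB)(2x)\leq\frac{2x}{M}+\frac{2x\varphi(W)}{W}+W\leq\varepsilon x
\]
for large $x$.

Next, fix a class $i$ modulo $\varphi(W)$, and let $B^{(i)}$ be the union of the $B_j$ with $j\equiv i$. By the prime number theorem for arithmetic progressions,
\[
H:=\sum_{q\in B^{(i)}}\frac1{q-1}\asymp_\varepsilon\log L.
\]
Let $\omega_i(n)$ count the prime factors of $n$ in $B^{(i)}$. A product of two such primes is at most $4x^{1/3}$ and is coprime to $c$. Expanding the square and using the Bombieri--Vinogradov theorem, we therefore get
\[
\sum_{n\in\PP_c,\ n\leq x}\big(\omega_i(n)-H\big)^2\ll H\pi(x).
\]
So all but $o(\pi(x))$ elements of $\PP_c\cap[1,x]$ have a prime factor in each of the finitely many sets $B^{(i)}$.

Let $n>4x/M$ be such an element. Then $n-c$ is a prime larger than $W$, so $n\equiv r_i\pmod W$ for some $i$. Choose a prime factor $q$ of $n$ in some $B_j$ with $j\equiv i$. Then $n/q\in A_j$, and hence $n\in AB$. Since $\PP_c(4x/M)=(2\varepsilon/5+o(1))\pi(x)$, the proposition follows.
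\end{proof}

\end{document}
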